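# Existence and Exclusion of Hidden Magnetism in Periodically Modulated One Dimensional Dipolar Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dipolar Fermi gas in a one-dimensional lattice with modulated contact interaction has been predicted to develop hidden antiferromagnetism of both charge and spin. We examine the two predictions rigorously. Charge string order is proved in an open region of couplings, which reaches arbitrarily weak dipolar repulsion and includes its full tail. Spin string order is proved to be absent, and so is Néel order. This exclusion holds for chains with nearest-neighbor correlated hopping and density interactions of any strength and range, with no assumption on gaps, susceptibilities or translation invariance. The two spin-ordered phases proposed for the isotropic gas therefore do not survive the thermodynamic limit. We prove that an Ising-like dipolar coupling restores spin string order, which can coexist with the charge one.

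---

The string order of the Haldane chain [1,2] showed that a quantum system can be ordered in a way that two-point functions miss. Such correlations are now measured atom by atom [3], and both density-dependent tunneling [4] and dipolar lattice models [5] have been realized. Combining these ingredients, Fazzini, Montorsi, Roncaglia and Barbiero [6] proposed a modulated dipolar Fermi gas with three hidden magnetic phases. A charge Haldane insulator was obtained by bosonization and DMRG. A spin Haldane insulator (SHI) and a spin gapped Mott phase (S-Mott), both with spin string order despite SU(2) symmetry, were inferred from DMRG on up to 36 sites.

Existing theory does not decide whether these orders are present. The spin string is forbidden in a gapped symmetric phase [7], but that argument leaves gapless states open. Néel order has been excluded for particular chains [8], or under a bound on the susceptibility [9]. A general exclusion is false, since some chains do break a continuous symmetry at zero temperature [10]. In the positive direction, string order has been proved near gapped reference states [11], and derived at special points where the sequence of particles is conserved [12,13]. Its persistence away from those points rests, to our knowledge, on numerics and field theory.

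In this paper we first exclude spin string order, and Néel order with it, for a whole class of itinerant chains. We then prove charge string order in the dipolar gas on an open set of couplings, where no sequence is conserved and no gap is assumed. The same proof shows how to recover spin string order. Complete derivations are in the Supplemental Material.

***Model.*** Define $S_j^c=1-n_j$ and $S_j^s=n_{j\uparrow}-n_{j\downarrow}$. For an on-site interaction $U_0+U_1\cos\omega t$ at high frequency, the effective hopping is [6,14]

$$
H_{hop}=-J\sum_{j,\sigma}\big(c^\dagger_{j\sigma}c_{j+1,\sigma}+h.c.\big)\Big[1-X(n_{j\bar\sigma}-n_{j+1,\bar\sigma})^2\Big],\tag{1}
$$

with $g\equiv1-X={\cal J}_0(U_1/\hbar\omega)$. On an open chain of $L$ sites we study

$$
H=H_{hop}+\frac{U_0}{2}\sum_j(S_j^c)^2+\sum_{i<j}\frac{V_cS_i^cS_j^c+V_sS_i^sS_j^s}{(j-i)^3}.\tag{2}
$$

For $V_s=0$ and $V_c=V$ this is the model of Ref. [6], up to a constant, a chemical potential, and a one-body potential that decays away from the ends.

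Two transformations will be used. The unitary $(-1)^{\sum_jn_{j\uparrow}n_{j\downarrow}}$ reverses the sign of $g$ and preserves all densities, so we take $g\ge0$. The particle-hole transformation of the $\downarrow$ component exchanges charge and spin, and sends $U_0$ to $-U_0$.

***Nonlocal Order Parameters.*** For $\nu=c,s$ let

$$
P_x^\nu=e^{i\pi\sum_{k\le x}S_k^\nu},\qquad \tau_j^\nu=P_{j-1}^\nu S_j^\nu,\qquad O_S^\nu(i,j)=\langle\tau_i^\nu\tau_j^\nu\rangle .\tag{3}
$$

This is the string correlator of Ref. [6]. The nonzero $\tau^c_j$ all agree exactly when holons and doublons alternate, and likewise for $\tau^s_j$ and the two spins. We measure long-range order by

$$
\bar O^\nu=\liminf_{L\to\infty}\frac1{L^2}\sum_{i,j}O_S^\nu(i,j).
$$

***Valence Bond Analysis.*** Consider the larger class

$$
H'=-\sum_{j,\sigma}t_j(n_{j\bar\sigma}+n_{j+1,\bar\sigma})\big(c^\dagger_{j\sigma}c_{j+1,\sigma}+h.c.\big)+F(n_1,\dots,n_L),\tag{4}
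$$

where $t_j(0),t_j(1),t_j(2)>0$ and $F$ is any real function. The particle number $N$ is even. The chain is open, or is a ring with closed-shell boundary conditions (periodic for odd $N/2$, antiperiodic for even $N/2$). The class contains the model of Ref. [6] for all $U_0$, all $V$ and all $X\ne1$, with or without truncation of the dipolar tail.

**Theorem 1.** *The ground state of (4) is a unique singlet, and $|\langle S_i^sS_j^s\rangle|\le O_S^s(i,j)$. For every interval $\Lambda$ of $4^n$ sites, $n\ge1$,*

$$
\frac1{|\Lambda|^2}\sum_{i,j\in\Lambda}O_S^s(i,j)\le\frac{100}{\sqrt n}.\tag{5}
$$

*In particular $\bar O^s=0$, and there is no spin density wave order at any wave number.*

The uniqueness statement is that of Lieb and Mattis [15], who excluded ferromagnetism. The new content is (5).

The proof represents $O_S^s$ as the probability that two sites lie on the same planar loop [8,16]. Planarity then forces the spins between them to have zero magnetization. An uncertainty relation shows that such a sharp magnetization is incompatible with slowly varying string order. The order must therefore drop by a definite amount at every length scale. The conflict between order and bounded fluctuations is familiar from Refs. [9,17]. Here planarity supplies the control of fluctuations that those works obtain from further hypotheses.

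***Height Function Analysis.*** We return to (2). Averages now refer to the zero-temperature limit of the Gibbs state in Fock space, which by symmetry is balanced and has unit density on average. All statements about the charge also hold in the sector $N=L$ with $L$ even. Define

$$
e(U)=\min_{0\le\rho\le1}\Big[\frac{U\rho}2-\frac{2J}\pi\sin\pi\rho\Big],\qquad c_0=-e(U_0)-\zeta(3)V_s .
$$

**Theorem 2.** *Let $V_c>0$, $V_s\ge0$ and $c_0>0$. For every $\varepsilon>0$ there are $g_0>0$ and $d$, independent of $L$, with the following property. If $|1-X|<g_0$, then for all $i,j$ farther than $d$ from the ends,*

$$
0\le\big\langle(S_i^cS_j^c)^2\big\rangle-O_S^c(i,j)\le\varepsilon .\tag{6}
$$

*Moreover,*

$$
\bar O^c\ge\Big(\frac{c_0}{4J+|U_0|+2\zeta(3)V_c}\Big)^2-\varepsilon .\tag{7}
$$

*The same holds with $c\leftrightarrow s$ and $U_0\to-U_0$. The threshold $g_0$ can be chosen locally uniformly in the couplings.*

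Equation (6) says that the charge string is almost as large as the density of holons and doublons permits, at every distance. For $V_s=0$ the hypotheses reduce to $V>0$ and $U_0<4J$. Both strings are ordered, for example, at $U_0=0$ with $0<V_c,V_s<2J/(\pi\zeta(3))\simeq0.53J$ and $X$ near 1.

The proof uses the height picture of Ref. [2]. Convexity of $r^{-3}$, which is also what selects classical one-dimensional Wigner lattices [18], makes the dipolar energy ferromagnetic in the heights. Reflecting the heights [19] reduces string order to a percolation problem in space-time, which we solve by coarse graining.

A charge density wave also has string order, so one must check that the order found here is hidden. The next result separates the two.

**Theorem 3.** *Let $|U_0|<4J$, $\varepsilon>0$, and $\rho_c=1-\rho_s=\pi^{-1}\arccos(U_0/4J)$. There is $V_*>0$ such that, for $0\le V_c,V_s<V_*$ and $|1-X|$ small enough (depending on the couplings), each sector with $V_\nu>0$ satisfies*

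$$
\bar O^\nu\ge\rho_\nu^2-\varepsilon,\qquad
\limsup_{L\to\infty}\,\max_k\Big\langle\Big|\frac1L\sum_je^{ikj}S_j^\nu\Big|^2\Big\rangle\le\varepsilon .\tag{8}
$$

At $U_0=0$, for instance, the string order is at least $1/4-\varepsilon$, while every Bragg weight of $S^\nu$ is at most $\varepsilon$.

***Discussion.*** Theorem 1 rules out the SHI and S-Mott phases as characterized in Ref. [6], since both require a nonzero large-distance plateau of $O_S^s$. It does not question the finite-size data, because (5) is not restrictive at those sizes. It does show that the plateau cannot persist. The excluded point $X=1$ is exceptional only because all spin sequences are degenerate there.

Theorem 2 shows that spin anisotropy restores the spin string, in line with field theory for other fermionic chains [7,20]. When both strings are ordered, the identity

$$
\tau_j^c\,\tau_{j+1}^s=(-1)^{j-1}S_j^cS_{j+1}^s
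$$

transfers their order to a staggered local operator. This agrees with the bosonization classification of Ref. [21].

Some questions remain open. Theorem 3 makes density wave order arbitrarily small, but does not show that it vanishes exactly. Our $g_0$ is small and not optimized, so charge order at the value $X=0.2$ of Ref. [6] is not covered, although Theorem 1 applies there. We prove nothing about edge spectra, or about corrections to the high-frequency Hamiltonian.

***Experimental realization.*** The region of Theorem 2 surrounds the zeros of ${\cal J}_0$, the first of which is at $U_1/\hbar\omega\simeq2.405$. Both terms in (6) are functions of site occupations, so their near equality can be tested on a single set of microscope images [3]. The coupling $V_s$ requires state-dependent dipoles. Dressed polar molecules are a candidate [22], provided their exchange and density-spin couplings are tuned away.

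***Summary.*** Modulated dipolar fermions have charge string order in an open region of couplings, and at weak dipolar interaction it dominates any density wave. With spin-independent interactions they have no spin string order, as a consequence of a general bound that also excludes Néel order. An Ising-like dipolar term produces the spin string and allows the two strings to coexist.

## Supplemental Material

### A. Proof of Theorem 1

***Valence bonds.*** Use the occupation basis in which all $\uparrow$ creation operators precede all $\downarrow$ ones, each group in increasing site order. Every hopping matrix element of (4) is then negative. On a ring this is ensured by the boundary condition.

For a density profile $\mathbf n=(n_1,\dots,n_L)$, the sign $\kappa_j=P^s_{j-1}$ is fixed and alternates along the singly occupied sites. Let $\alpha$ be a non-crossing pairing of those sites. Let $|\mathbf n,\alpha\rangle$ be the sum, with unit coefficients, of the basis states with profile $\mathbf n$ and opposite spins on each pair. Paired sites have opposite $\kappa$, and $c^\dagger_{j\uparrow}c_{j\downarrow}$ has matrix elements $(-1)^{N_\uparrow}\kappa_j$. The total raising operator therefore annihilates $|\mathbf n,\alpha\rangle$, which is a singlet.

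Minus the hopping on one link either annihilates $|\mathbf n,\alpha\rangle$ or acts, with positive coefficients, in one of four ways:

1. It moves the end of a pair past a holon or a doublon.
2. It turns an adjacent holon and doublon into a new pair.
3. It turns two adjacent spins, paired with each other, into a holon and a doublon.
4. It does the same to two adjacent spins from different pairs, and pairs their former partners.

None of these creates a crossing. Hence $e^{-\beta H'}$ preserves the closed cone of nonnegative combinations of the $|\mathbf n,\alpha\rangle$.

By the Perron–Frobenius theorem, the ground state with $N_\uparrow=N_\downarrow$ is unique and positive. It is the normalized limit of $e^{-\beta H'}|\mathbf n,\alpha\rangle$, so it lies in the cone and is a singlet. SU(2) invariance makes it the unique $N$-particle ground state.

***Loops.*** Condition on $\mathbf n$, leaving the singlet $\psi=\sum_\alpha c_\alpha|\mathbf n,\alpha\rangle$ with $c_\alpha\ge0$. Expand its squared amplitudes as a sum over two pairings $\alpha,\alpha'$. Drawn above and below the chain, they form disjoint simple closed loops.

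The distribution of the $z$ spins is thus obtained in two steps. First choose the loops with weight $c_\alpha c_{\alpha'}2^{\#\text{loops}}$. Then give $\tau^s$ an independent uniform sign on each loop. Writing $i\leftrightarrow j$ for "on the same loop",

$$
\langle\tau_i^s\tau_j^s\rangle=\Pr(i\leftrightarrow j),\qquad|\langle S_i^sS_j^s\rangle|=\Pr(i\leftrightarrow j).
$$

Averaging over $\mathbf n$ gives the first inequality of the theorem.

For singly occupied sites $x<y$, let $I_{xy}$ be the spins from $x$ to $y$, with $y$ omitted if necessary to make their number even. We use the following fact.

(P) *If $x\leftrightarrow y$, the magnetization of $I_{xy}$ is zero for every choice of signs.*

Indeed, any other loop has $x$ and $y$ on the same side, so it has an even number of points in $I_{xy}$. The loop through $x$ then has an even number too. Spins alternate along a loop, so they record the directions in which the oriented loop crosses the chain. Successive crossings of a line by a simple closed curve have opposite directions. Each loop therefore contributes zero.

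***Uncertainty relation.*** Write $\|A\|_\psi=\|A\psi\|$.

**Lemma.** *Let $\psi$ be any normalized singlet of spins 1/2, and let $I$ be a set of an even number of them. Let $p$ be the $z$ component of the total spin of $I$, and $\Pi_m$ the projector on $p=m$. Let $\mathbf a=\ell^{-1}\sum_j\kappa_j\boldsymbol\sigma_j$, with $\kappa_j=\pm1$, run over at most $\ell$ spins in $I$. Let $\mathbf b$ be a sum of the same form outside $I$. Then*

$$
\langle\Pi_0a_z^2\rangle\le2\|a_z-b_z\|_\psi\big(\|a_z\|_\psi+\|b_z\|_\psi\big)+\frac4\ell .\tag{A1}
$$

*Proof.* Set $\Theta=\operatorname{sgn}p$, with $\operatorname{sgn}0=0$. For a vector operator $\mathbf c$ put $c^\pm=c_x\pm ic_y$ and

$$
D(\mathbf c)=\langle c^-\Theta c^+\rangle-\langle c^+\Theta c^-\rangle .
$$

In a singlet, $\|c^\pm\|_\psi=\sqrt2\|c_z\|_\psi$. Cauchy–Schwarz gives

$$
|D(\mathbf a)-D(\mathbf b)|\le4\|a_z-b_z\|_\psi(\|a_z\|_\psi+\|b_z\|_\psi).
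$$

Since $\mathbf b$ commutes with $\Theta$, we have $|D(\mathbf b)|\le\|[b^-,b^+]\|\le4/\ell$.

In contrast, $a^\pm$ shifts $p$ by $\pm1$. Also $a^\mp a^\pm$ differs from $a_\perp^2=a_x^2+a_y^2$ by at most $2/\ell$ in norm. Therefore

$$
\big|D(\mathbf a)-\langle(2\Pi_0+\Pi_1+\Pi_{-1})a_\perp^2\rangle\big|\le4/\ell .
$$

It remains to show that $\langle(2\Pi_0+\Pi_1+\Pi_{-1})a_\perp^2\rangle\ge2\langle\Pi_0a_z^2\rangle$.

The reduced state on $I$ is rotation invariant, so we may treat each integer total spin $S$ separately. Let $z_m$ and $f_m$ be the contributions of the sector $(S,m)$ to $\langle a_z^2\rangle$ and $\langle a_\perp^2\rangle$. Both are nonnegative. By the Wigner–Eckart theorem there are $A,\lambda$ such that

$$
z_m+f_m=A,\qquad z_m=\frac A3+\lambda\Big(m^2-\frac{S(S+1)}3\Big).
$$

We need $2f_0+f_1+f_{-1}\ge2z_0$, with absent sectors omitted.

- If $S=0$ or $\lambda\ge0$, then $z_0\le A/3$ and $f_0\ge2A/3$.
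- If $S=1$, then $f_0+f_1+f_{-1}=2A\ge2z_0$.
- If $S\ge2$ and $\lambda<0$, then $z_S\ge0$ gives $z_0\le AS/(2S-1)\le2A/3$. Hence $f_{\pm1}\ge f_0\ge A/3$.

The inequality holds in each case. ∎

***Change of scale.*** Take four consecutive blocks $B_1,\dots,B_4$ of $\ell$ sites, and let $\mathbf a_i=\ell^{-1}\sum_{j\in B_i}\kappa_j\boldsymbol\sigma_j$, summed over singly occupied sites. Let $v_i$ be the vector, indexed by loops, whose entries are the numbers of points of each loop in $B_i$, divided by $\ell$. Its entries are nonnegative and $|v_i|\le1$.

With $v=\frac14\sum_iv_i$ and $\mathbb E$ the average over loops, set

$$
\mu=\mathbb E|v|^2,\qquad\mu'=\tfrac14\sum_i\mathbb E|v_i|^2,\qquad\delta^2=\mu'-\mu=\tfrac14\sum_i\mathbb E|v_i-v|^2 .
$$

Independence of the loop signs gives $\|a_{iz}\|_\psi^2=\mathbb E|v_i|^2$, and similarly for differences. Hence

$$
\|a_{2z}-a_{4z}\|_\psi\le\sqrt8\,\delta,\qquad\|a_{2z}\|_\psi+\|a_{4z}\|_\psi\le\sqrt{8\mu'} .
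$$

Apply (A1) with $\mathbf a=\mathbf a_2$, $\mathbf b=\mathbf a_4$ and $I=I_{xy}$, where $x\in B_1$ and $y\in B_3$. By (P), its left side is at least $\mathbb E[\mathbf 1_{x\leftrightarrow y}|v_2|^2]$. Summing over $x,y$ and dividing by $\ell^2$,

$$
\mathbb E\big[(v_1\cdot v_3)|v_2|^2\big]\le16\,\delta\sqrt{\mu'}+4/\ell .
$$

Let $\xi=\max_i|v_i-v|$, so that $\mathbb E\xi^2\le4\delta^2$. If $\xi\le|v|/4$, then $(v_1\cdot v_3)|v_2|^2\ge\frac7{16}\cdot\frac9{16}|v|^4\ge|v|^4/5$. Otherwise $|v|^4\le4|v|\xi$. Consequently

$$
\mu^2\le\mathbb E|v|^4\le88\,\delta\sqrt{\mu'}+20/\ell .\tag{A2}
$$

Partition $\Lambda$ into blocks $B$ of $4^k$ sites, and let $M_k$ be the mean of $\langle(4^{-k}\sum_{j\in B}\tau_j^s)^2\rangle$ over the blocks. Average (A2) over $\mathbf n$ and over groups of four blocks. The Jensen and Cauchy–Schwarz inequalities give

$$
M_{k+1}^2\le88\sqrt{(M_k-M_{k+1})M_k}+20\cdot4^{-k},\qquad M_{k+1}\le M_k\le1 .
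$$

The bound $M_k\le100/\sqrt k$ is trivial for $k\le10^4$. Suppose it holds at some $k\ge10^4$ and fails at $k+1$. Then

$$
(M_k-M_{k+1})M_k\le M_k^2-M_{k+1}^2<10^4/k^2 .
$$

This implies $10^4/(k+1)<8800/k+20\cdot4^{-k}$, which is false. Taking $k=n$ proves (5).

Finally, cut a long chain into intervals of $4^n$ sites and a remainder, and use the triangle inequality for $\sum_j\tau_j^s$ acting on the ground state. The average of $O_S^s$ over all pairs then has upper limit at most $100/\sqrt n$, for every $n$. ∎

### B. Proof of Theorem 2

Set $J=1$. By the exchange of charge and spin it suffices to treat $\nu=c$. We call a holon or a doublon a *charge*.

***Heights.*** On the link $x$ between sites $x$ and $x+1$ put $h_x=\sum_{j\le x}S_j^c$, with $S_j^c=0$ outside the chain. For $r\ge2$ define

$$
w_r=(r-1)^{-3}-2r^{-3}+(r+1)^{-3}\ge12(r+1)^{-5}.
$$

Summation by parts gives $\sum_{r>s}(r-s)w_r=s^{-3}$ for $s\ge1$, and $\sum_rrw_r=15/8$. Therefore

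$$
\sum_{i<j}\frac{S_i^cS_j^c}{(j-i)^3}=\frac12\sum_{y-x\ge2}w_{y-x}(h_y-h_x)^2-\frac{15}{16}\sum_j(S_j^c)^2,\tag{B1}
$$

where $x,y$ run over all integers.

In the basis of Sec. A, $\operatorname{tr}e^{-\beta H}$ defines a positive measure on imaginary-time histories. A history has weight equal to the product of its jump amplitudes times $\exp(-\int E_{\rm diag}\,dt)$. A jump at link $x$ changes only $h_x$, by $\pm1$. It either moves a charge past a spin, with amplitude 1, or creates or destroys two opposite charges, with amplitude $g$. Reversing the charges involved changes neither amplitude.

***Reflection.*** Given a history, add independent Poisson *bonds* between links $x,y$ with $y-x\ge2$. They appear at rate $V_cw_{y-x}$ whenever $h_y-h_x$ is even. Two space-time points are *connected* if they can be joined by bonds and by paths of constant height. We claim that, at time zero,

$$
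\Pr(h_y-h_x\text{ even and nonzero})\le\Pr(h_y-h_x\text{ even},\ x,y\text{ not connected}).\tag{B2}
$$

Put $u=h-h_x(0)+1$. Condition on the history of $|u|$ and on that of $S^s$. These determine the parities of the heights, and hence the law of the bonds.

Heights change in unit steps, so the sign of $u$ is constant on each space-time component of $\{u\ne0\}$. In the sector $N=L$ we count the two exterior half-lines as one component. Every assignment of signs with $u_x(0)=1$ gives an allowed history with the same jump amplitudes. This is because, at a jump, the heights on the three links involved take only two consecutive values, so the nonzero ones belong to one component.

By (B1), the signs form a ferromagnetic Ising model. The coupling $K$ between two components is the time integral of $V_cw_{y'-x'}|u_{x'}||u_{y'}|$, summed over pairs of links with one in each.

We use two standard facts about the random-cluster representation [23]:

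- Two Ising spins disagree with half the probability that they lie in different clusters.
- The open edges dominate independent percolation with probabilities $\tanh K$.

Now $\tanh K\ge1-e^{-K}$, and $|u|\ge1$ wherever $u$ is odd. The random-cluster edges therefore dominate our bonds between points of odd $u$.

When $h_y-h_x$ is even, it is negative exactly when $u_y<0$. The conditional probability of this is at most half the probability that $x$ and $y$ are not connected. Repeating the argument for $-h$ proves (B2).

To reach zero temperature, allow connections only within a finite time window, let $\beta\to\infty$ at fixed $L$, and then enlarge the window. From now on histories have the ground state law, and $E_0$ is the ground state energy.

***Energy estimate.*** Take $k$ disjoint intervals of $\ell$ sites. For $\ell$ large, on the subspace where they contain no charge,

$$
H\ge E_0+k\,c_0\ell/2\tag{B3}
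$$

as a quadratic form.

To see this, cut all couplings that leave each interval. This changes $H$ by at most $Ck$ in norm, with $C$ independent of $\ell$ and $L$. An isolated interval without charges has energy at least $-\zeta(3)V_s\ell$.

The same interval has a state with equal particle number and energy at most $e(U_0)\ell+o(\ell)$. To build it, place an even number of charges according to the ground state of free spinless fermions at the optimal density. Let the charges alternate in sign, and the spins as well. The terms proportional to $g$ have zero mean. The dipolar energy is nonpositive, because each charge or spin sees on its right an alternating series of decreasing terms that starts negative.

Substituting this state in each interval proves (B3). The same trial state gives

$$
E_0\le e(U_0)L+o(L).\tag{B4}
$$

***Flaws.*** Divide time into unit slabs and space into intervals of $\ell$ sites. Their products are *cells*. We define three kinds of *flaw*, and list a bound on the probability of each at a prescribed position.

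| Flaw | Prescribed data | Bound |
|---|---|---|
| A jump of amplitude $g$ | link and slab | $2g$ |
| $\ell$ jumps on consecutive links, occurring in spatial order within one slab | first link, direction and slab | $2^\ell/\ell!$ |
| A cell that never contains a charge | the cell | $e^{-c_0\ell/2}$ |

For flaws in disjoint regions these bounds multiply. Indeed, bound the joint probability by the expected number of the prescribed jump patterns, restricted to histories in which the prescribed cells have no charge. This is an integral of ground state averages of time-ordered products of $e^{-t(H-E_0)}$, with one hopping operator inserted per jump. During the relevant slabs, $H$ is compressed to the subspace without charges in the prescribed cells.

Each insertion has norm at most 2, or $2g$ for the first kind. Each prescribed cell contributes $e^{-c_0\ell/2}$ by (B3). All other factors have norm at most one. Integrating over the ordered times gives the stated product.

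***Coarse graining.*** Let $T=\ell^6$ and $W=\ell T$. The *box* $(a,b)\in\mathbb Z^2$ is centered at position $aW$ and time $bT$. Its *core* has half-sides $W$ and $T$. Its *halo* has half-sides $5W$ and $T$. We use only boxes whose halo lies inside the chain.

Suppose a halo contains no flaw. Then charges are neither created nor destroyed in it, and each moves fewer than $\ell$ sites within a slab. Moreover, at every time, any $4\ell$ consecutive sites of the halo contain a charge. Otherwise the empty stretch would contain a grid interval with $\ell$ sites on each side. The charge that visits that interval during the same slab would have to cross $\ell$ links.

Follow the charges that lie within $3W$ of the center at time $bT$. Throughout the box they stay within $4W$ and bracket the core. The links between two consecutive charges form a *strip* of constant height, at most $4\ell$ wide. There are at most $6W$ strips.

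The two links flanking a strip have heights of equal parity. They are bonded at rate at least $12V_c(4\ell+2)^{-5}$. A given strip thus fails to be bridged by a bond, during the time $2T$, with conditional probability at most $e^{-c_1\ell}$. Here $c_1>0$ depends only on $V_c$.

Call a box *good* if its halo has no flaw and all these strips are bridged. In a good core, all points with the same height parity are connected. The cores of adjacent good boxes overlap in a region containing both parities, so connections pass from one to the other.

Given the history, bonds in disjoint halos are independent. Any $n$ boxes with disjoint halos are therefore all bad with probability at most $\eta^n$, where

$$
\eta=C'\,WT\Big(g+\frac{2^\ell}{\ell!}+e^{-c_0\ell/2}\Big)+6We^{-c_1\ell}
$$

and $C'$ is a numerical constant. For $g<g_0=e^{-\ell}$, we have $\eta\to0$ as $\ell\to\infty$.

***Peierls argument.*** Take sites $i,j$ farther than $d=6W$ from the ends. Let $A$ and $B$ be the boxes of row $b=0$ whose centers are nearest to them.

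Suppose no nearest-neighbor path of good boxes joins $A$ to $B$ within the columns between them. By planar duality, some cluster of bad boxes, with diagonal steps allowed, meets the row between $A$ and $B$ and is either infinite or reaches one of the two end columns. If it meets the row at distance $n$ from the nearer of $A$ and $B$, it contains a self-avoiding path of $n+1$ bad boxes starting there.

Each halo meets at most 105 halos, including itself. The event therefore has probability at most

$$
\eta'=2\sum_{n\ge0}8^n\eta^{(n+1)/105},
$$

which tends to zero with $\eta$, uniformly in $L$, $i$ and $j$.

On a site carrying a charge, $\tau_j^c$ equals the odd height minus the even height on its two links. Hence $\tau_i^c\tau_j^c=-1$ requires $h_y-h_x$ to be even and nonzero for some $x\in\{i-1,i\}$ and $y\in\{j-1,j\}$. By (B2),

$$
\big\langle(S_i^cS_j^c)^2\big\rangle-O_S^c(i,j)=2\Pr(\tau_i^c\tau_j^c=-1)\le8\eta' .
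$$

Choosing $\ell$ large proves (6). All constants are locally uniform in the couplings.

For (7), let $\rho$ be the mean density of charges. The unit-amplitude hopping on a link is bounded in absolute value by the number of charges on its two sites. Thus

$$
E_0/L\ge-\big(2+|U_0|/2+\zeta(3)V_c\big)\rho-\zeta(3)V_s-2g .
$$

For $g<c_0/4$, comparison with (B4) gives $\rho\ge c_0/(4+|U_0|+2\zeta(3)V_c)-o(1)$. Averaging (6) over $i,j$ and using Jensen's inequality gives

$$
\bar O^c\ge\liminf_L\rho^2-\varepsilon,\tag{B5}
$$

and (7) follows. ∎

### C. Proof of Theorem 3

Again take $\nu=c$. Consider any sequence with $V_c,V_s,g\to0$ and $V_c>0$, along which the error in (6) tends to zero. Let $L\to\infty$ so fast that $d/L\to0$. It suffices to show that, along every such sequence, $\rho\to\rho_c$ and the Bragg weights tend to zero uniformly in $k$.

Let $\phi$ be the spinless fermion wave function whose amplitudes are the square roots of the probabilities of the charge positions. By Cauchy–Schwarz, its energy for free fermions with hopping $J$ and on-site energy $U_0/2$ is at most

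$$
E_0+L\big[2gJ+\zeta(3)(V_c+V_s)\big].
$$

By (B4), its energy density tends to the minimum $e(U_0)$.

Every translation-averaged local limit of $\phi$ then has the step momentum distribution of density $\rho_c$. A state whose one-body density matrix is a projection is the corresponding Fermi sea. The translation-averaged law of the charge positions therefore converges to that of this Fermi sea. In particular $\rho\to\rho_c$, and (B5) gives the first part of (8).

For the second part, use

$$
S_i^cS_j^c=\tfrac14\,\tau_i^c\tau_j^c\,(P^c_{i-1}-P^c_i)(P^c_{j-1}-P^c_j).
$$

By (6), replacing $\tau_i^c\tau_j^c$ by 1 changes the mean by an amount that vanishes along the sequence. What remains is a combination of parity correlators.

In the Fermi sea, $\langle P^c_xP^c_{x+r}\rangle=\det(1-2G_r)$, where $G_r$ is the one-body density matrix on $r$ sites. Since $|1-2\lambda|\le e^{-2\lambda(1-\lambda)}$ on $[0,1]$,

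$$
|\det(1-2G_r)|\le e^{-2\operatorname{tr}G_r(1-G_r)} .
$$

The trace is the particle number variance, which diverges as $\pi^{-2}\ln r$ for $0<\rho_c<1$. Hence the position average $C(r)$ of $\langle S_j^cS_{j+r}^c\rangle$ has a limit along the sequence, and this limit tends to zero as $r\to\infty$.

Finally, averaging over sliding blocks of $R$ sites gives, for every $k$,

$$
\Big\langle\Big|\frac1L\sum_je^{ikj}S_j^c\Big|^2\Big\rangle\le\frac1{R^2}\sum_{a,b=1}^R|C(a-b)|+O(R/L).
$$

Take the limit along the sequence, and then let $R\to\infty$. ∎
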